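# Analytic surgery of the zeta function by a complex rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirsten and Loya computed the zeta function of a Laplace-type operator on a manifold with a long cylindrical neck, up to an entire function that is exponentially small in the length of the neck. We give a short proof of their theorems. We overlap the ends of the two limit manifolds and rotate one into the other through an angle $\theta$. The angle $0$ gives the limit manifolds, and $\pi/2$ gives the stretched manifold and a spare cylinder. The relevant trace is periodic in $\theta$, and a Neumann series bounds it in a complex strip whose width is proportional to the length of the neck. It is therefore constant up to an exponentially small error.

## 1. The theorem

Operators act on sections of Hermitian bundles, which we omit from the notation. Let $Y$ be a closed Riemannian manifold of dimension $n-1$ with a Laplace-type operator $\Delta_Y$.

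A *cap* is a compact Riemannian manifold $M$ with a formally self-adjoint Laplace-type operator $\Delta$ and a collar $[-1,0]\times Y$, where $\{0\}\times Y\subset\partial M$. On the collar all structures are products and $\Delta=-\partial_x^2+\Delta_Y$. Any other boundary components carry the Dirichlet condition or another self-adjoint local elliptic condition.

Let $\Delta_\infty$ be the self-adjoint extension of $\Delta$ to $M_\infty=M\cup([0,\infty)\times Y)$. As in [KL], where nonnegativity is part of the meaning of "Laplace type", $\Delta_Y$ and $\Delta_\infty$ are nonnegative. We assume throughout that $\ker\Delta_Y=0$.

Put
$$\xi_Y(s)=\frac{\Gamma(s-\frac12)}{\sqrt\pi\,\Gamma(s)}\,\zeta(\Delta_Y,s-\tfrac12),$$
and let $\Delta_{\rm cyl}=-\partial_x^2+\Delta_Y$ on $\mathbb R\times Y$. The Fourier transform in $x$ shows that $\Delta_{\rm cyl}^{-s}$ has trace $\frac12\xi_Y(s)$ per unit length. The $b$-zeta function [Me, Pi] is the finite part of the trace of $\Delta_\infty^{-s}$:
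$${}^b\zeta(\Delta_\infty,s)=\lim_{R\to\infty}\Big[\operatorname{Tr}\big(1_{M\cup([0,R]\times Y)}\,\Delta_\infty^{-s}\big)-\frac R2\,\xi_Y(s)\Big],\qquad \operatorname{Re}s>n. \tag{1}$$

Call a function $f(L,s)$, defined for large $L$ and $\operatorname{Re}s>n$, *negligible* if there are $L_0,c>0$ with the following properties. The function extends real-analytically to $(L_0,\infty)\times\mathbb C$, it is entire in $s$, and
$$|\partial_L^kf(L,s)|\le C_{k,K}\,e^{-cL}\qquad(L>L_0,\ s\in K)$$
for every $k\ge0$ and every compact $K\subset\mathbb C$. We write $\equiv$ for equality up to a negligible function. Such an equality persists under meromorphic continuation in $s$.

**Theorem.** *Let $M_1,M_2$ be caps with $\ker\Delta_{1,\infty}=\ker\Delta_{2,\infty}=0$, and let $X_L=M_1\cup([0,L]\times Y)\cup M_2$. Then $\Delta_{X_L}>0$ for large $L$, and*
$$\zeta(\Delta_{X_L},s)-\frac L2\,\xi_Y(s)\equiv{}^b\zeta(\Delta_{1,\infty},s)+{}^b\zeta(\Delta_{2,\infty},s).$$

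**Corollary** (Theorems 1.1, 1.3 and 1.5 of [KL]). *For a cap $M$, write $M(r)=M\cup([0,r]\times Y)$, with the Dirichlet condition at $x=r$. Suppose that $\ker\Delta_\infty=0$ and that $M_1,M_2$ are as in the Theorem. Then, as functions of $(r,s)$:*

1. $\zeta(\Delta_{M(r)},s)-\frac r2\xi_Y(s)\equiv{}^b\zeta(\Delta_\infty,s)-\frac14\zeta(\Delta_Y,s)$.
2. $\zeta(\Delta_{X_{2r}},s)-r\,\xi_Y(s)\equiv{}^b\zeta(\Delta_{1,\infty},s)+{}^b\zeta(\Delta_{2,\infty},s)$.
3. $\zeta(\Delta_{X_{2r}},s)-\zeta(\Delta_{M_1(r)},s)-\zeta(\Delta_{M_2(r)},s)\equiv\frac12\zeta(\Delta_Y,s)$.

In [KL] the remainders are asserted to be smooth in $(r,s)$, entire in $s$, and exponentially small for $s$ in compact sets. Negligibility includes all three properties.

## 2. Earlier proofs and what is new

The only complete proof of the Corollary that I know is that of Kirsten and Loya. They prove trace theorems for operators with continuous kernels and derive a gluing formula in terms of Dirichlet-to-Neumann maps, following [BFK, LP]. They extend this formula to cylindrical ends with the $b$-calculus and insert a formula for the zeta function of a finite cylinder. Finally they estimate the remainder in a calculus of parameter-dependent pseudodifferential operators. The determinant formulas obtained by differentiating at $s=0$ were found earlier by Lee [Lee], Müller and Müller [MM], and Park and Wojciechowski [PW1, PW2].

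The most elementary established method for such limits is the heat kernel method of [DW, PW1], developed for eta invariants and determinants. It needs a spectral gap and Gaussian kernel bounds, both uniform in $L$, followed by a patched parametrix, Duhamel's principle, and separate treatment of small and large times. To obtain the Corollary this way, one must also prove that the remainder is smooth in $L$.

The new contribution here is the proof. Its only estimate beyond standard elliptic theory is a Neumann series about one fixed operator. That series gives the uniform gap and the analyticity in $L$. Combined with periodicity, it also gives the continuation in $s$ and the exponential decay. The proof uses no gluing formula, pseudodifferential calculus, parametrix, finite propagation speed or off-diagonal kernel estimate.

The ingredients have precedents. The quarter turn is Bunke's cut-and-paste unitary [Bu]. Rotating a transmission condition through real angles is the method of Vishik [Vi] and Brüning and Lesch [BL], and Lesch [Les] gauges such a family to a fixed domain. Complex gauge parameters go back to Combes and Thomas [CT]. The insensitivity of gapped systems to a boundary twist is familiar in physics [Ko, Wa]. To my knowledge, periodicity in a complex rotation angle has not been used before in analytic surgery.

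We use without proof the spectral theorem, local elliptic estimates, Rellich's theorem, the interpolation inequality for Sobolev norms, and the fact that $H^{2n}\hookrightarrow L^2$ is trace class on a compact $n$-manifold.

## 3. Proof of the Theorem

We write $\|\cdot\|_1$ for the trace norm. Constants do not depend on $L$ or on the parameters $\lambda,\theta,\varepsilon$ introduced below.

### Step 1. Standard facts about one fixed operator

Let $P=\Delta_{1,\infty}\oplus\Delta_{2,\infty}$, and let $Z$ be the union of the two half-infinite cylinders.

First, $P\ge2a$ for some $a>0$. Otherwise there are unit vectors $u_j$ with $Pu_j\to0$. Since $\ker P=0$, they tend weakly to $0$. By the elliptic estimate and Rellich's theorem, they tend to $0$ in $H^1$ on compact sets. Take a smooth function $\psi$ that is $0$ on the caps and $1$ outside a compact set. Then $\|\psi u_j\|\to1$ and $P(\psi u_j)\to0$. This contradicts $\Delta_{\rm cyl}\ge\min\operatorname{spec}\Delta_Y>0$.

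The interior elliptic estimate, summed over unit segments of $Z$, now gives
$$\|u\|_{H^{2k}(Z)}\le C_k\|P^ku\|\qquad(u\in\operatorname{Dom}P^k). \tag{2}$$
For $\operatorname{Re}\lambda\le a$ put
$$G=(P-\lambda)^{-1},\qquad \kappa=(1+|\lambda|)^{1/2}.$$
The spectral theorem gives $\|PG\|\le2$ and $\|G\|\le C\kappa^{-2}$. Hence
$$\|G^kv\|_{H^m(Z)}\le C_k\,\kappa^{m-2k}\|v\|\qquad(0\le m\le2k). \tag{3}$$
Indeed, the case $m=0$ is immediate, the case $m=2k$ follows from (2), and the others follow by interpolation.

By elliptic regularity, $1_QP^{-n}$ is trace class for every compact set $Q$. By (2), its trace norm is bounded uniformly as $Q$ ranges over the unit segments of $Z$.

### Step 2. The rotation

Given a large $L$, choose the coordinates on the ends so that
$$M_{1,\infty}=M_1\cup([0,\infty)\times Y),\qquad M_{2,\infty}=((-\infty,L]\times Y)\cup M_2 .$$
Let $N$ be the union of the two copies of $[0,L]\times Y$. Step 1 gives
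$$\|P^{-n}1_N\|_1=\|1_NP^{-n}\|_1\le CL. \tag{4}$$
A section over $N$ is a pair $u=(u_1,u_2)$ of sections over $[0,L]\times Y$. Put $J(u_1,u_2)=(u_2,-u_1)$, so that $e^{\pi J/2}=J$ and $e^{2\pi J}=1$.

Fix a smooth real function $h_1$ that is $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$, and put $h(x)=h_1(x/L)$. Each derivative of $h$ of positive order is $O(1/L)$, so we may assume $|h'|\le\frac12$. For $\theta,\varepsilon\in\mathbb C$ with $|\varepsilon|<1$, define
$$D_{\theta,\varepsilon}=\frac1{1+\varepsilon h'}\,(\partial_x+\theta h'J),\qquad
P_{\theta,\varepsilon}=\begin{cases}-D_{\theta,\varepsilon}^2+\Delta_Y&\text{on }N,\\ P&\text{elsewhere,}\end{cases}$$
with domain $\operatorname{Dom}P$. The parameter $\varepsilon$ is needed only for analyticity in $L$. Note that
$$D_{\theta+\alpha,\varepsilon}=e^{-\alpha hJ}D_{\theta,\varepsilon}\,e^{\alpha hJ}. \tag{5}$$
The family has three properties.

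**(A)** *$P_{\theta+2\pi,\varepsilon}=U^{-1}P_{\theta,\varepsilon}U$, where $U=e^{2\pi hJ}$ on $N$ and $U=1$ elsewhere.* This follows from (5), since $e^{2\pi hJ}=1$ near $x=0$ and near $x=L$.

**(B)** *For real $\varepsilon$, $P_{0,\varepsilon}$ is similar to $P$.* The substitution $x'=x+\varepsilon h(x)$ turns $D_{0,\varepsilon}$ into $\partial_{x'}$ and $[0,L]$ into $[0,L+\varepsilon]$.

**(C)** *For real $\varepsilon$, $P_{\pi/2,\varepsilon}$ is similar to $\Delta_{X_{L+\varepsilon}}\oplus\Delta_{\rm cyl}$.* Put $v=e^{\pi hJ/2}u$ on $N$. Then $v=(u_1,u_2)$ near $x=0$ and $v=(u_2,-u_1)$ near $x=L$. Thus $v_1$ joins $u_1|_{M_1}$ to $u_2|_{M_2}$ and defines a section over $X_L$. Likewise $v_2$ joins $u_2|_{x\le0}$ to $-u_1|_{x\ge L}$ and defines a section over $\mathbb R\times Y$. The map $u\mapsto v$ is unitary and identifies the domains. By (5) it turns $D_{\pi/2,\varepsilon}$ into $D_{0,\varepsilon}$. Now substitute as in (B).

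### Step 3. The Neumann series

The rotation is spread over a length comparable to $L$. So $P_{\theta,\varepsilon}$ is a small perturbation of $P$ even for large $\theta$.

**Lemma.** *There is $\delta\in(0,1)$ such that, for*
$$L\ge2\pi/\delta,\qquad \operatorname{Re}\lambda\le a,\qquad|\varepsilon|<1,\qquad|\theta|<2\delta L\kappa,$$
*the operator $P_{\theta,\varepsilon}-\lambda$ is invertible and $T=(P_{\theta,\varepsilon}-\lambda)^{-n}-G^n$ is trace class. Moreover $\|T\|_1\le CL$, and $T$ is holomorphic in $(\theta,\varepsilon,\lambda)$ in trace norm.*

*Proof.* Write $D_{\theta,\varepsilon}=\partial_x+w_1\partial_x+w_0$, where
$$w_1=-\frac{\varepsilon h'}{1+\varepsilon h'}=O(\delta),\qquad w_0=\frac{\theta h'J}{1+\varepsilon h'}=O(\delta\kappa).$$
Each $x$-derivative of $w_1$ or $w_0$ obeys the same bound, with a constant independent of $\delta$.

Put $V=P_{\theta,\varepsilon}-P=\partial_x^2-D_{\theta,\varepsilon}^2$. Then $(P-\lambda)^jV$ is a differential operator of order at most $2j+2$, supported in the interior of $N$. Since $\kappa\ge1$ and $|\lambda|\le\kappa^2$, its terms of order $m$ have coefficients $O(\delta\kappa^{2j+2-m})$. By (3), the operators
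$$V_j=(P-\lambda)^j\,V\,G^{j+1}\qquad(0\le j<n)$$
have norm $O(\delta)$. They are norm-holomorphic in $(\theta,\varepsilon,\lambda)$. Fix $\delta$ so that $\|V_j\|\le\frac12$.

The range of $VG^{j+1}$ consists of $H^{2j}$ sections supported in the interior of $N$, so it lies in $\operatorname{Dom}P^j$. Therefore
$$(P_{\theta,\varepsilon}-\lambda)\,G^{j+1}=G^j(1+V_j).$$
The case $j=0$ proves invertibility. It follows that $(P_{\theta,\varepsilon}-\lambda)^{-1}G^j=G^{j+1}(1+V_j)^{-1}$, and by induction
$$(P_{\theta,\varepsilon}-\lambda)^{-n}=G^nB,\qquad B=(1+V_{n-1})^{-1}\cdots(1+V_0)^{-1},\qquad\|B\|\le2^n. \tag{6}$$

Expand the factors of $B$ in Neumann series. Every term other than $1$ begins with some $V_j$, and $V_j=1_NV_j$. Hence $B-1=1_N(B-1)$, and
$$T=(PG)^n\cdot P^{-n}1_N\cdot(B-1).$$
The outer factors are holomorphic and uniformly bounded. The middle factor is independent of $(\theta,\varepsilon,\lambda)$ and satisfies (4). ∎

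### Step 4. Periodicity gives exponential decay

From now on $L\ge L_0=2\pi/\delta$. Let $\chi_R$ be the indicator function of the compact set obtained by deleting $\{x>L+R\}$ from $M_{1,\infty}$ and $\{x<-R\}$ from $M_{2,\infty}$. For every trace class operator $S$,
$$\operatorname{Tr}S=\lim_{R\to\infty}\operatorname{Tr}(\chi_RS). \tag{7}$$

Fix $\varepsilon$ and $\lambda$, and put $F(\theta)=\operatorname{Tr}T$ and $\rho=\delta L\kappa\ge2\pi$. By the Lemma, $F$ is holomorphic and bounded by $CL$ on the rectangle
$$0\le\operatorname{Re}\theta\le2\pi,\qquad|\operatorname{Im}\theta|\le\rho.$$
By (6) and Step 1, the operators $\chi_R(P_{\theta,\varepsilon}-\lambda)^{-n}$ and $\chi_RG^n$ are each trace class. Since $U$ commutes with $\chi_R$, property (A) and (7) give $F(\theta+2\pi)=F(\theta)$ wherever both sides are defined.

We may therefore move the path of integration in
$$c_k=\frac1{2\pi}\int_0^{2\pi}F(\theta)e^{-ik\theta}\,d\theta$$
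to the bottom of the rectangle if $k>0$, and to the top if $k<0$. This gives $|c_k|\le CLe^{-|k|\rho}$. Consequently $E(\varepsilon,\lambda)=F(\pi/2)-F(0)$ satisfies
$$|E(\varepsilon,\lambda)|\le2\sum_{k\ne0}|c_k|\le CLe^{-\delta L\kappa}\le CL\,e^{-\delta L/2}\,e^{-\delta|\lambda|^{1/2}/2}. \tag{8}$$
By the Lemma, $E$ is holomorphic for $|\varepsilon|<1$ and $\operatorname{Re}\lambda\le a$.

### Step 5. Cauchy's formula

Let $\varepsilon$ be real and $\operatorname{Re}s>n$. Each of the operators $A=P_{0,\varepsilon}$ and $A=P_{\pi/2,\varepsilon}$ is similar to a self-adjoint operator. By the Lemma, neither has spectrum in $(-\infty,a]$. In particular $\Delta_{X_L}>a$. Cauchy's formula for the $(n-1)$st derivative and the spectral theorem give
$$\binom{s-1}{n-1}A^{-s}=\frac1{2\pi i}\int_{a-i\infty}^{a+i\infty}\lambda^{n-1-s}(A-\lambda)^{-n}\,d\lambda. \tag{9}$$
By the Lemma, the difference of the two integrals converges in trace norm. So $P_{\pi/2,\varepsilon}^{-s}-P_{0,\varepsilon}^{-s}$ is trace class, and we can compute its trace from (7). The similarities (C) and (B), together with (1), give
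$$\begin{aligned}
\operatorname{Tr}(\chi_RP_{\pi/2,\varepsilon}^{-s})&=\zeta(\Delta_{X_{L+\varepsilon}},s)+\tfrac12(L+\varepsilon+2R)\,\xi_Y(s),\\
\operatorname{Tr}(\chi_RP_{0,\varepsilon}^{-s})&={}^b\zeta(\Delta_{1,\infty},s)+{}^b\zeta(\Delta_{2,\infty},s)+(L+\varepsilon+R)\,\xi_Y(s)+o(1).
\end{aligned}$$
(When $M_1=M_2$, the convergence in (7) also proves that the limit (1) exists.)

Let $f(L,s)$ be the left side of the formula in the Theorem minus its right side. Subtracting the two traces, we obtain
$$\binom{s-1}{n-1}f(L+\varepsilon,s)=\frac1{2\pi i}\int_{a-i\infty}^{a+i\infty}\lambda^{n-1-s}E(\varepsilon,\lambda)\,d\lambda. \tag{10}$$

By (8), the right side of (10) is holomorphic for complex $|\varepsilon|<1$ and all $s\in\mathbb C$. It is $O(Le^{-\delta L/2})$, uniformly in $\varepsilon$ and locally uniformly in $s$. It also vanishes at the simple zeros $s=1,\dots,n-1$ of the binomial coefficient. Indeed, $\lambda^{n-1-s}$ is then a polynomial, and (8) lets us close the contour to the left.

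Hence $f(L+\varepsilon,s)$ extends holomorphically to $\{|\varepsilon|<1\}\times\mathbb C$. By the maximum principle on large discs in $s$, it is also $O(Le^{-\delta L/2})$ in the same sense. Cauchy's estimates at $\varepsilon=0$ give this bound for each $\partial_L^kf$. Thus $f$ is negligible, with $c=\delta/3$. ∎

## 4. Proof of the Corollary

Part 2 is the Theorem with $L=2r$.

For part 1, take $M_1=M$ and $M_2=[-1,0]\times Y$ with the Dirichlet condition at $x=-1$. Then $X_{r-1}=M(r)$, and $\Delta_{2,\infty}$ is the Dirichlet operator on a half-cylinder, which is strictly positive. By reflection, its heat trace density at distance $u$ from the boundary is
$$(4\pi t)^{-1/2}\big(1-e^{-u^2/t}\big)\operatorname{Tr}e^{-t\Delta_Y}.$$
Integrate over $0\le u\le R+1$ and apply the Mellin transform $\Gamma(s)^{-1}\int_0^\infty t^{s-1}(\cdot)\,dt$. The first term gives $\frac12(R+1)\xi_Y(s)$. Since $\int_0^\infty(4\pi t)^{-1/2}e^{-u^2/t}\,du=\frac14$, the second tends to $-\frac14\zeta(\Delta_Y,s)$ by dominated convergence. Thus
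$${}^b\zeta(\Delta_{2,\infty},s)=\tfrac12\xi_Y(s)-\tfrac14\zeta(\Delta_Y,s),$$
and the Theorem with $L=r-1$ gives part 1.

Part 3 follows by subtracting part 1, applied to each of $M_1$ and $M_2$, from part 2. ∎

## 5. Two complements

Neither is used above.

**The heat trace definition of ${}^b\zeta$.** Some authors define ${}^b\zeta$ as the Mellin transform of $\lim_{R\to\infty}\tau_R(t)$, where
$$\tau_R(t)=\operatorname{Tr}\big(1_{M\cup([0,R]\times Y)}e^{-t\Delta_\infty}\big)-R\,(4\pi t)^{-1/2}\operatorname{Tr}e^{-t\Delta_Y}.$$
This agrees with (1). The bracket in (1) is the Mellin transform of $\tau_R$, so it suffices to dominate $\tau_R$.

Take $M_1=M_2=M$. After decreasing $\delta$, the proof of the Lemma works with exponent $n+2$ in place of $n$. For a fixed large $L$, the two extra factors $G$ give $\|T\|_1=O(|\lambda|^{-2})$. The formula
$$e^{-tA}=\frac{(n+1)!}{2\pi i\,t^{n+1}}\int_{a-i\infty}^{a+i\infty}e^{-t\lambda}(A-\lambda)^{-n-2}\,d\lambda$$
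then gives $\|e^{-tP_{\pi/2,0}}-e^{-tP}\|_1=O(t^{-n-1}e^{-at})$. By (C),
$$2\tau_{L+R}(t)=\operatorname{Tr}e^{-t\Delta_{X_L}}-L(4\pi t)^{-1/2}\operatorname{Tr}e^{-t\Delta_Y}-\operatorname{Tr}\big(\chi_R(e^{-tP_{\pi/2,0}}-e^{-tP})\big).$$
So dominated convergence applies for $\operatorname{Re}s>n+1$.

**Nonzero kernels.** Keep $\ker\Delta_Y=0$ but allow $\ker P\ne0$, a case excluded in [KL]. In (1), set $\Delta_\infty^{-s}=0$ on the kernel. Then, for each sufficiently small $a>0$, the formula of the Theorem holds with $\zeta(\Delta_{X_L},s)$ summed only over the eigenvalues greater than $a$.

To see this, apply the argument of Step 1 to weakly null sequences. It shows that $0$ is not in the essential spectrum of $P$. Choose $a$ with $\operatorname{spec}P\subset\{0\}\cup[2a,\infty)$ and $\Delta_Y\ge2a$. Steps 1–4 then hold for $\operatorname{Re}\lambda\le a$ and $|\lambda|\ge a/2$, with $P+1$ in place of $P$ in (2), (4) and the factorization of $T$. The integral in (9) annihilates the spectral subspace below $a$, so (10) holds for the modified zeta functions.

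At $s=1,\dots,n-1$, closing the contour now leaves an integral over $|\lambda|=a/2$. For $0\le k\le n-2$ and $t$ off this circle, $\oint\lambda^k(t-\lambda)^{-n}d\lambda=0$. By the spectral theorem the remaining integral vanishes for real $\varepsilon$, and hence for all $\varepsilon$ by analyticity. The rest of Step 5 is unchanged.

## References

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, *Meyer–Vietoris type formula for determinants of elliptic differential operators*, J. Funct. Anal. 107 (1992), 34–65.

[BL] J. Brüning, M. Lesch, *On the η-invariant of certain nonlocal boundary value problems*, Duke Math. J. 96 (1999); arXiv:dg-ga/9609001.

[Bu] U. Bunke, *A K-theoretic relative index theorem and Callias-type Dirac operators*, Math. Ann. 303 (1995), 241–279; *On the gluing problem for the η-invariant*, J. Differential Geom. 41 (1995), 397–448.

[CT] J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973), 251–270.

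[DW] R. G. Douglas, K. P. Wojciechowski, *Adiabatic limits of the η-invariants. The odd-dimensional Atiyah–Patodi–Singer problem*, Comm. Math. Phys. 142 (1991), 139–168.

[KL] K. Kirsten, P. Loya, *Analytic surgery of the zeta function*, Comm. Math. Phys. 310 (2012); arXiv:1211.4044.

[Ko] W. Kohn, *Theory of the insulating state*, Phys. Rev. 133 (1964), A171–A181.

[Lee] Y. Lee, *Asymptotic expansion of the zeta-determinant of an invertible Laplacian on a stretched manifold*, Contemp. Math. 366 (2005), 95–108.

[Les] M. Lesch, *A gluing formula for the analytic torsion on singular spaces*, Anal. PDE 6 (2013); arXiv:1203.2793.

[LP] P. Loya, J. Park, *Decomposition of the ζ-determinant for the Laplacian on manifolds with cylindrical end*, Illinois J. Math. 48 (2004), 1279–1303.

[Me] R. B. Melrose, *The Atiyah–Patodi–Singer Index Theorem*, A K Peters, 1993.

[MM] J. Müller, W. Müller, *Regularized determinants of Laplace-type operators, analytic surgery, and relative determinants*, Duke Math. J. 133 (2006), 259–312.

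[Pi] P. Piazza, *On the index of elliptic operators on manifolds with boundary*, J. Funct. Anal. 117 (1993), 308–359.

[PW1] J. Park, K. P. Wojciechowski, *Adiabatic decomposition of the ζ-determinant of the Dirac Laplacian I. The case of an invertible tangential operator*, with an appendix by Y. Lee, Comm. Partial Differential Equations 27 (2002); arXiv:math/0112174.

[PW2] J. Park, K. P. Wojciechowski, *Adiabatic decomposition of the ζ-determinant and Dirichlet to Neumann operator*, J. Geom. Phys. 55 (2005), 241–266.

[Vi] S. M. Vishik, *Generalized Ray–Singer conjecture. I. A manifold with a smooth boundary*, Comm. Math. Phys. 167 (1995), 1–102.

[Wa] H. Watanabe, *Insensitivity of bulk properties to the twisted boundary condition*, arXiv:1803.06558.
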